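\documentclass[osajnl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum frequency conversion of squeezed light to arbitrary Hermite-Gaussian modes with optimal pump-power scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sum-frequency generation (SFG) can change the wavelength and the spatial mode of squeezed light in one step. This has been demonstrated up to TEM$_{02}$, in a geometry whose pump requirement grows exponentially with the mode order. We determine the best possible growth law for a bulk crystal with single-pass output. Converting a TEM$_{00}$ squeezed state into TEM$_{mn}$ with any fixed efficiency takes a pump power of order $\sqrt{(m+1)(n+1)}$. We give poling patterns that reach this law with a TEM$_{00}$ pump and an exactly pure output mode, and we prove that no pattern, focusing or beam shaping improves on it by more than a constant factor. For TEM$_{0n}$ with $n\geq6$, the power is at most $8\sqrt{2n+1}$ times that of a Boyd-Kleinman TEM$_{00}$ converter. For conversion from 1064~nm to 472~nm the demonstrated geometry needs a factor $1.8^n$, so at $n=20$ the factor falls from $1.3\times10^5$ to about 51. The results are theoretical.
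\end{abstract}

\maketitle

\section{Introduction}

A measurement benefits from squeezed light only if the squeezing has the right wavelength and occupies the spatial mode that carries the signal \cite{Treps2003}. Quantum frequency conversion (QFC) \cite{Kumar1990} addresses the first requirement and has delivered 5.5~dB of squeezing at 532~nm \cite{Vollmer2014,Baune2015}. The second has mainly been addressed in the infrared. Parametric amplifiers have produced squeezing directly in higher-order modes \cite{Lassen2006}, reaching 10~dB in TEM$_{11}$ and 4.5~dB in TEM$_{33}$ \cite{Heinze2022}. Spatial light modulators have given 2.65~dB in TEM$_{50}$, with more than 20\% loss \cite{Ma2020}.

Kerdoncuff, Christensen and Lassen met both requirements in one double-resonant SFG cavity \cite{Kerdoncuff2021}. With a TEM$_{0n}$ pump they converted 4.2~dB of squeezing at 1064~nm into 1.6, 1.1 and 0.4~dB of blue squeezing for $n=0$, 1 and 2. The coupling in this geometry falls exponentially with $n$. A similar decay in the conversion of vortex modes has been flattened over five modes with a flat-top beam \cite{Liu2020}. Alternatively, the mode can be written into the poling as a nonlinear hologram \cite{Shapira2011,Hong2014,Trajtenberg2015}, a technique that has been extended to three dimensions \cite{Wei2019} and to photon pairs \cite{Yesharim2023}. These works leave open how much pump power a mode of high order requires.

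Here we answer this question up to constant factors. Let $P_{mn}$ be the least circulating pump power that transfers a squeezed seed into TEM$_{mn}$ with a given efficiency $0<\eta<1$, optimized over all poling patterns, input beams and output waists. Let $P_0$ be the power that a periodically poled TEM$_{00}$ converter with Boyd-Kleinman focusing needs for the same efficiency. We prove that
\begin{equation}
c\sqrt{M}\leq \frac{P_{mn}}{P_0}\leq C\sqrt{M},\qquad M=(m+1)(n+1),
\label{eq:main}
\end{equation}
where $C$ is a numerical constant and $c>0$ depends only on $\eta$ and the ratios of the wavenumbers. For one-dimensional modes we obtain
\begin{equation}
P_{0n}\leq 8\sqrt{2n+1}\,P_0,\qquad n\geq6 .
\label{eq:main2}
\end{equation}
Both upper bounds are reached with seed and pump in the TEM$_{00}$ modes of one cavity and with no light in any unwanted mode. The crystal is made to radiate a mixture of the target and its neighbors that lacks the bright outer lobes of the target, and the Gouy phase then cancels the neighbors. The role of the Gouy phase in phase matching is well known \cite{Boyd1968,Lastzka2007}. We are not aware of an earlier statement of this construction or of either inequality in Eq.~(\ref{eq:main}).

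\section{Setup and model}

The crystal occupies $|z|\leq L/2$. The seed (index 1) and the pump (2) are resonant, and the sum-frequency field (3) leaves after one pass. We make the usual approximations: paraxial beams, a classical undepleted pump, one resonant seed mode and small conversion per round trip. The profiles $u_1,u_2$ have unit norm in each transverse plane and obey $2ik_j\partial_zu_j+\nabla_\perp^2u_j=0$. The constructions assume
\begin{equation}
0.9\leq\nu\leq1,\qquad \nu=(k_1+k_2)/k_3 .
\end{equation}
For KTP at 1064 and 850~nm, $\nu\approx0.96$. Below, $c$ and $C$ are positive constants that do not depend on the mode order and may change from line to line.

The phase-matched Fourier component of the nonlinearity is $d\,g(x,y,z)$, where $d$ is its value at 50\% duty cycle and $g$ includes any residual mismatch. The local duty cycle sets $|g|$ and the local offset of the domains sets its phase \cite{Shapira2011}. We therefore allow any $g$ with $|g|\leq1$. With $U(z)$ the free propagator at $k_3$, the generated field referred to $z=0$ is proportional to
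\begin{equation}
v=\int_{-L/2}^{L/2}U(-z)\,s(z)\,dz,\qquad s=g\,u_1u_2 .
\label{eq:v}
\end{equation}
A source $s$ can thus be realized exactly when $|s|\leq|u_1u_2|$. At pump power $P$, the fraction of seed photons converted per round trip is
\begin{equation}
\Gamma=\kappa P\|v\|^2,\qquad
\kappa=\frac{2d^2\omega_1\omega_3}{\epsilon_0c_0^3\bar n_1\bar n_2\bar n_3},
\end{equation}
where $\bar n_j$ are the refractive indices and $c_0$ is the speed of light.

In terms of the normalized Hermite functions $h_n$, the output modes are
\begin{gather}
u_{mn}=\frac{h_m(x/\sigma_x)\,h_n(y/\sigma_y)}{\sqrt{\sigma_x\sigma_y}}\,
e^{i\Phi-im\psi_x-in\psi_y},\label{eq:modes}\\
\sigma_xe^{i\psi_x}=\frac{b_x+i(z-z_x)}{\sqrt{k_3b_x}},\label{eq:sigma}
\end{gather}
and likewise for $y$. The real phase $\Phi(x,y,z)$ is that of the fundamental mode. The Rayleigh ranges $b_x,b_y$ and the foci $z_x,z_y$ are free parameters. In either direction $d\psi/dz=1/(k_3\sigma^2)$ and $|\psi|<\pi/2$, so the Cauchy-Schwarz inequality gives
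\begin{equation}
\int_{-L/2}^{L/2}\frac{dz}{\sigma}\leq\sqrt{\pi k_3L}.
\label{eq:CS}
\end{equation}
The purity of the output is $F=|\langle u_{mn},v\rangle|^2/\|v\|^2$.

\section{The double-resonant SFG}

Let $T$ be the input-coupler transmission, $\ell>0$ the passive round-trip loss and $\tau$ the round-trip time. The resonant seed mode obeys \cite{Gardiner1985}
\begin{equation}
\tau\dot a=-\tfrac12(T+\ell+\Gamma)a+\sqrt T a_{\rm in}+\sqrt\ell\,a_\ell+\sqrt\Gamma a_3 ,
\end{equation}
where $a_\ell$ and $a_3$ are vacuum inputs. The field $a_3-\sqrt\Gamma a$ leaves in the mode $v/\|v\|$. Solving at sideband frequency $\Omega$ and projecting on the target, we find the quadrature variance
\begin{gather}
V_{\rm out}=1-\eta+\eta V_{\rm in},\label{eq:V}\\
\eta=\frac{4T\Gamma F}{(T+\ell+\Gamma)^2+4\Omega^2\tau^2}\leq\frac{F\Gamma}{\Gamma+\ell},
\label{eq:eta}
\end{gather}
with equality for $T=\Gamma+\ell$ and $\Omega=0$. A displacement of the seed is converted into the same mode, so everything below also holds for bright squeezed light.

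By Eq.~(\ref{eq:eta}), efficiency $\eta$ requires
\begin{equation}
F\geq\eta,\qquad F\Gamma\geq\frac{\ell\eta}{1-\eta},
\label{eq:need}
\end{equation}
and for $F=1$ the second condition is sufficient. Boyd-Kleinman focusing \cite{Boyd1968} gives $\|v\|^2=1.068(2/\pi)k_1k_2L/k_3$ in the customary approximation $\nu=1$. We accordingly define $P_0$ by
\begin{equation}
0.68\,\kappa P_0\,\frac{k_1k_2L}{k_3}=\frac{\ell\eta}{1-\eta}.
\label{eq:P0}
\end{equation}
We first evaluate the three existing approaches on this scale.

\emph{Higher-order pump in a shared cavity.} In Ref.~\cite{Kerdoncuff2021} all beams have the same Rayleigh range. Take $\nu=1$ and $r=k_2/k_3$. Changing the pump from TEM$_{00}$ to TEM$_{0n}$ multiplies the source by $e^{-in\psi}H_n(\sqrt r\,y/\sigma)/\sqrt{2^nn!}$. Since $H_n(\sqrt r\,t)$ equals $r^{n/2}H_n(t)$ plus a polynomial of lower degree, the coupling $F\Gamma$ to TEM$_{0n}$ is $r^n$ times the fundamental one. The required power is at least $r^{-n}P_0$. For $r\approx\omega_2/\omega_3=0.556$ this is $1.8^nP_0$. The factors $r=0.56$ and $r^2=0.31$ are close to the overlaps 0.58 and 0.26 estimated in that experiment.

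\emph{Pump shaping.} Fix any crystal and any seed, and let $A$ be the linear map $u_2\mapsto v$. Its kernel between plane waves is $(2\pi)^{-2}\tilde G(\mathbf q_3-\mathbf q_2,\Delta)$. Here $\tilde G$ is the three-dimensional Fourier transform of $gu_1$ over the crystal, and $\Delta=q_2^2/2k_2-q_3^2/2k_3$. At fixed $\mathbf q_3-\mathbf q_2$, the function $\Delta$ is a paraboloid in $\mathbf q_2$ with area element $2\pi k_2k_3\,d\Delta/(k_3-k_2)$. Parseval's theorem gives
\begin{equation}
{\rm Tr}\,AA^\dagger\leq k_2k_3L/(k_3-k_2),
\end{equation}
a sum rule of the kind known from multimode up-conversion \cite{Kleinman1969}. The best coupling to a mode $e$ is $\|A^\dagger e\|^2$. Among any $K$ orthogonal modes, at least one therefore needs $P\geq cKP_0$. With pump shaping alone, the power needed to cover TEM$_{00}$ to TEM$_{0n}$ grows at least linearly in $n$.

\emph{Holographic replica.} The usual volume hologram reproduces the target in every plane, $s=\beta(z)u_{mn}$, from Gaussian inputs. At the outer lobes, or caustics, there are points $t_n\geq c\sqrt{n+1}$ with $|h_n(\pm t_n)|\geq c(n+1)^{-1/12}$ \cite{Szego}. The function $|u_1u_2|$ is log-concave. Throughout the rectangle with corners $(\pm t_m\sigma_x,\pm t_n\sigma_y)$ it is thus at least the corner value of $|s|$. Its transverse integral is at most 1, so $|\beta|\leq CM^{-5/12}(\sigma_x\sigma_y)^{-1/2}$. Equation~(\ref{eq:CS}) then gives $P\geq cM^{5/6}P_0$. Simply clipping the lobes lowers the power at the expense of purity, which limits $\eta$.

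\section{Preparation of caustic-free profiles}

We now construct combinations of neighboring Hermite functions that fit under a low, wide Gaussian. Put $N=2n+1$, so that $h_n''=(t^2-N)h_n$. We use two published bounds, valid for all $n$ and $t$ \cite{Indritz1961,Askey1965}:
\begin{equation}
|h_n|\leq\pi^{-1/4},\qquad |h_n(t)|\leq CN^{-1/4}W_n(t),
\label{eq:env}
\end{equation}
where $W_n(t)=|1-t^2/N|^{-1/4}$. By parity we may take $t\geq0$.

The function $E=h_n'^2+(N-t^2)h_n^2$ satisfies $E'=-2th_n^2$ and vanishes at infinity, so $0\leq E(t)\leq E(0)$. We have $h_{2j}(0)^2=\pi^{-1/2}4^{-j}\binom{2j}{j}$ and $h_n'(0)^2=2n\,h_{n-1}(0)^2$. The Wallis inequality $4^{-j}\binom{2j}{j}\leq[\pi(j+\frac14)]^{-1/2}$ \cite{Kazarinoff1956} gives $E(0)\leq(2/\pi)\sqrt N$ for even $n$, with an extra factor $2n/\sqrt{4n^2-1}$ for odd $n$. In particular, $E(0)\leq0.64\sqrt N$ for $n\geq6$.

Beyond the turning point $\sqrt N$, the decaying solution $h_n$ and its derivative have opposite signs, and $|h_n'|$ decreases. Hence
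\begin{gather}
|h_n'(t)|\leq CN^{1/4}\quad\text{for all }t,\label{eq:der}\\
-h_n'/h_n\geq\sqrt{t^2-N}\quad\text{for }t\geq\sqrt N .\label{eq:tail}
\end{gather}

The first profile is $f_n=(1-t^2/N)h_n$. The recurrence relations give
\begin{equation}
f_n=\frac{h_n}{2}-\frac{\sqrt{n(n-1)}\,h_{n-2}+\sqrt{(n+1)(n+2)}\,h_{n+2}}{2N}
\label{eq:f}
\end{equation}
and $\|f_n\|^2=\frac38(1+N^{-2})$. We show that
\begin{equation}
|f_n(t)|\leq0.87\,N^{-1/4}e^{-t^2/N},\qquad n\geq6 .
\label{eq:fbound}
\end{equation}

For $t<\sqrt N$ we use Sonin's method \cite{Szego}. In the variable $\zeta=\int_0^t\sqrt{N-t'^2}\,dt'$, the function $Z=(N-t^2)^{1/4}h_n$ obeys
\[
Z_{\zeta\zeta}+JZ=0,\qquad J=1+\frac{2N+3t^2}{4(N-t^2)^3}.
\]
As $J$ increases, $Z^2+Z_\zeta^2/J$ cannot increase, and so $Z^2\leq E(0)/\sqrt N$. With $t^2=N\mu$ this yields
\[
f_n^2e^{2t^2/N}\leq\frac{0.64}{\sqrt N}(1-\mu)^{3/2}e^{2\mu}<\frac{0.69}{\sqrt N},
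\]
the maximum being at $\mu=1/4$.

For $t^2=N(1+\mu)$ with $\mu\geq0$, Eqs.~(\ref{eq:env}) and (\ref{eq:tail}) give $|h_n|\leq\pi^{-1/4}e^{-NI(\mu)/2}$, where
\[
I(\mu)=\sqrt{\mu(1+\mu)}-{\rm arsinh}\sqrt\mu .
\]
This function is convex, since $I'=\sqrt{\mu/(1+\mu)}$. Its tangent of slope $\alpha\in(0,1)$ gives $I\geq\alpha\mu+\alpha-{\rm artanh}\,\alpha$. Maximizing over $\mu$ for $N\alpha>2$, we obtain
\[
|f_n|e^{t^2/N}\leq\frac{\exp[\frac N2({\rm artanh}\,\alpha-\alpha)]}{\pi^{1/4}\,(N\alpha/2-1)} .
\]
Choose $\alpha=1.3N^{-1/3}$. The ratio $({\rm artanh}\,\alpha-\alpha)/\alpha^3$ increases with $\alpha$, so for $N\geq13$ the exponent is largest at $N=13$, where it is below 0.453. Also $N\alpha/2-1\geq0.469N^{2/3}$. The right side is at most $2.52N^{-2/3}\leq0.87N^{-1/4}$, which proves Eq.~(\ref{eq:fbound}).

The second profile, defined for every $n\geq0$, is
\begin{equation}
\varphi_n=h_n-\sqrt{\tfrac{n+2}{n+1}}\,h_{n+2}=\sqrt{\tfrac{2}{n+1}}\,h_{n+1}' .
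\end{equation}
It satisfies
\begin{equation}
|\varphi_n(t)|\leq C(n+1)^{-1/4}e^{-t^2/(2n+5)} .
\label{eq:phibound}
\end{equation}
For $t\leq t_*=2\sqrt{2n+5}$ this follows from Eq.~(\ref{eq:der}). At $t_*$, both $|h_n|$ and $|h_{n+2}|$ are at most $C(n+1)^{-1/4}$ by Eq.~(\ref{eq:env}). Beyond $t_*$ they fall at least as fast as $\exp[-\sqrt3(t^2-t_*^2)/4]$ by Eq.~(\ref{eq:tail}), which completes the proof. Together with $|h_{n+2}|\leq\pi^{-1/4}$, Eq.~(\ref{eq:phibound}) also gives the known estimate \cite{Askey1965}
\begin{equation}
|h_n-h_{n+2}|\leq C(n+1)^{-1/4}.
\label{eq:diff}
\end{equation}

\section{Tunable quantum frequency conversion to TEM$_{0n}$}

We take a round output mode focused at the crystal center, with Rayleigh range $b=L/2\xi$, width $\sigma$ and Gouy phase $\psi=\arctan(z/b)$. Then
\begin{equation}
\int_{-L/2}^{L/2}e^{\pm2i\psi}dz=2b\,(2\arctan\xi-\xi).
\label{eq:gouy}
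\end{equation}
We fix $\xi=2.3311\ldots$, the positive zero of this expression. The largest width in the crystal is then $\sigma_e$, with $\sigma_e^2=1.380L/k_3$. The source is chosen as
\begin{equation}
s=\frac{\beta}{\sigma}\,h_0(x/\sigma)\,f_n(y/\sigma)\,e^{i\Phi-in\psi},
\label{eq:source}
\end{equation}
with constant $\beta$, and the poling pattern is $g=s/(u_1u_2)$. By Eq.~(\ref{eq:f}), $s$ is $\beta u_{0n}/2$ plus constant multiples of $e^{\pm2i\psi}u_{0,n\pm2}$. Equation~(\ref{eq:gouy}) removes the latter terms from the output, leaving
\begin{equation}
v=\tfrac12\beta L\,u_{0n},\qquad F=1 .
\end{equation}

It remains to ensure $|g|\leq1$. Suppose that the TEM$_{00}$ seed and pump are focused at $z=0$ and share a Rayleigh range $B$ along $y$. Their $y$-dependent factors have a product of modulus
\begin{equation}
\frac{(k_1k_2)^{1/4}}{\sqrt{\pi B_z}}\exp\Big(-\frac{\nu k_3y^2}{2B_z}\Big),\qquad B_z=B+\frac{z^2}{B},
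\label{eq:prod}
\end{equation}
and the same formula applies along $x$. We choose the Rayleigh range $b$ along $x$ and $B=\nu k_3N\sigma_e^2/2=0.690\,\nu NL$ along $y$. For $n\geq6$ we have $B\leq B_z\leq1.004B$, and hence
\[
|u_1u_2|\geq\frac{1}{\pi\sigma}\sqrt{\frac{k_1k_2}{1.004\,k_3B}}\,
\exp\Big(-\frac{x^2}{2\sigma^2}-\frac{y^2}{N\sigma^2}\Big).
\]
By Eq.~(\ref{eq:fbound}), $|s|$ is bounded by $0.87\beta(\pi N)^{-1/4}/\sigma$ times the same exponential. Equating the prefactors gives an admissible $\beta$, for which
\begin{equation}
\|v\|^2=\frac{k_1k_2L^2\sqrt N}{4\pi^{3/2}(0.87)^2\,1.004\,k_3B}\geq\frac{k_1k_2L}{11.7\,k_3\sqrt N}.
\end{equation}
Since $0.68\times11.7<8$, this proves Eq.~(\ref{eq:main2}). At equal $\Gamma$, $T$ and $\ell$, the TEM$_{0n}$ output has the same squeezing spectrum as a TEM$_{00}$ converter.

\begin{table}[htbp]
\caption{Pump power for a given efficiency, and calculated output squeezing at a fixed pump power. The columns for the geometry of Ref.~\cite{Kerdoncuff2021} are its best-case limits. Those for this work are guaranteed by Eq.~(\ref{eq:main2}).}
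\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & \multicolumn{2}{c}{$P/P_0$} & \multicolumn{2}{c}{Squeezing (dB)}\\
$n$ & TEM$_{0n}$ pump & This work & TEM$_{0n}$ pump & This work\\
\hline
6 & 34 & 29 & 4.8 & 5.2\\
8 & 110 & 33 & 2.4 & 4.9\\
10 & 355 & 37 & 1.0 & 4.7\\
20 & $1.3\times10^5$ & 51 & 0.003 & 3.9\\
50 & $5.6\times10^{12}$ & 80 & $<10^{-9}$ & 3.0
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates these formulas. The squeezing columns assume a 10~dB input, the optimal $T$, $\Omega=0$, and no detection loss or phase noise. The pump power is 100 times the value of $P_0$ for $\eta=1/2$. For a 10~mm KTP crystal with a nominal $d=9.5$~pm/V and the loss $\ell=0.3\%$ of Ref.~\cite{Kerdoncuff2021}, this is about 9~W of circulating power.

Planar poling is sufficient for this design. For $\nu=1$ the $x$ dependence of $s$ and $u_1u_2$ cancels, so $g=g(y,z)$. For $\nu=0.96$ we can use the planar pattern $g(0,y,z)\sqrt\chi$, where $\chi=\frac12[1+\nu+i(1-\nu)z/b]$ has $|\chi|<1$. A Gaussian integral shows that the $m=0$ part of the source is then exactly Eq.~(\ref{eq:source}). The remainder has relative squared norm $|\chi|/\sqrt\nu-1<0.0014$ in every plane. Since $4\|f_n\|^2<1.51$, the triangle inequality in Eq.~(\ref{eq:v}) gives $F>0.997$.

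The design also tolerates wavelength tuning. Take $\nu=1$ and let the output wavenumber change to $k_3/(1+\varepsilon)$. We neglect the small change in the collimated $y$ profile of the pump, and use the crystal temperature to restore phase matching. The contribution of plane $z$ to $v$ is then multiplied by the operator $\exp[i\varepsilon z(-\partial_t^2-N/2)/2b]$, with $t=y/\sigma(0)$. On the span of $h_n$ and $h_{n\pm2}$, the operator in parentheses has norm at most $n+5$. The relative change in $v$ is thus at most $\frac12\|f_n\|\xi(n+5)|\varepsilon|$, so
\begin{equation}
F\geq1-[0.72\,(n+5)\,\varepsilon]^2 .
\end{equation}
The $\pm4$~nm range of Ref.~\cite{Kerdoncuff2021} corresponds to $|\varepsilon|\approx0.01$, giving $F>0.98$ at $n=10$.

\section{Quantum frequency conversion to arbitrary TEM$_{mn}$}

For general $m$ and $n$ we keep the same output focusing and take
\begin{equation}
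s=\frac{\beta\,w(2z/L)}{\sigma}\,\varphi_m(x/\sigma)\,\varphi_n(y/\sigma)\,e^{i\Phi-i(m+n)\psi}.
\end{equation}
This is $\beta w$ times the sum of $u_{mn}$ and three unwanted modes, which carry factors $e^{2i\psi}$ or $e^{4i\psi}$. As functions of $2z/L\in[-1,1]$, the functions 1, $\cos2\psi$ and $\cos4\psi$ are even and linearly independent. We let $w$ be the component of 1 orthogonal to the other two. It is even, bounded and independent of $m$ and $n$, and $\int w=\int w^2>0$. All three unwanted modes integrate to zero, so $v=c\beta L\,u_{mn}$.

We give the seed and pump the Rayleigh ranges $B_x=\nu k_3(2m+5)\sigma_e^2/2$ and $B_y=\nu k_3(2n+5)\sigma_e^2/2$. In each direction $B_z$ stays within 3\% of its focal value, and Eq.~(\ref{eq:prod}) gives
\[
|u_1u_2|\geq\frac{c\sqrt{k_1k_2}}{L\sqrt M}\exp\Big[-\frac{x^2/\sigma^2}{2m+5}-\frac{y^2/\sigma^2}{2n+5}\Big].
\]
By Eq.~(\ref{eq:phibound}), $|s|$ is at most $C\beta\sqrt{k_3/L}\,M^{-1/4}$ times the same exponential. Thus $\beta=c\sqrt{k_1k_2/k_3L}\,M^{-1/4}$ is admissible, and
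\begin{equation}
\|v\|^2\geq\frac{c\,k_1k_2L}{k_3\sqrt M},\qquad F=1 .
\end{equation}
With Eq.~(\ref{eq:P0}), this proves the upper bound in Eq.~(\ref{eq:main}).

\section{The minimum pump power}

We now show that for every $F_0\in(0,1]$,
\begin{equation}
F\geq F_0\quad\Longrightarrow\quad\|v\|^2\leq C(F_0)\,\frac{k_3L}{\sqrt M}.
\label{eq:converse}
\end{equation}
This holds for all $|g|\leq1$, all seed and pump profiles, all wavenumbers and all $b_x,b_y,z_x,z_y$. Taking $F_0=\eta$ and using Eqs.~(\ref{eq:need}) and (\ref{eq:P0}) gives the lower bound in Eq.~(\ref{eq:main}).

The difficulty is that the inputs could concentrate on the caustics of the target, where its amplitude is large. We first show that a freely diffracting beam cannot follow one caustic for long. We then replace the target by a nearby test field that is never singular in $x$ and $y$ at once.

\emph{Dwell time at a caustic.} Let $u$ be any unit-norm paraxial beam of any wavenumber $k$, and write $\sigma,\psi$ for $\sigma_y,\psi_y$. We claim that for every $j$,
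\begin{equation}
\int_{-L/2}^{L/2}\frac{dz}{\sigma}\iint|u|^2\,W_j(y/\sigma)\,dx\,dy\leq C\sqrt{k_3L},
\label{eq:dwell}
\end{equation}
with a numerical constant $C$. The same holds along $x$.

Let $\Pi(z,\lambda)$ be the fraction of the power in plane $z$ that lies where $W_j>\lambda$. Expand $u$ along $y$ in the modes with its own wavenumber $k$ and the parameters $b_y,z_y$. These have Gouy phase $\psi$ and argument $t=\sqrt{k/k_3}\,y/\sigma$. The coefficients $a_l$ are functions of $x$ that all evolve under the same unitary operator. Their inner products are therefore constant, and $\sum_l\|a_l\|^2=1$. We obtain
\[
\Pi=\sum_{l,l'}\langle a_{l'},a_l\rangle e^{-i(l-l')\psi}\int_Sh_lh_{l'}\,dt ,
\]
where $S=\{t:|1-t^2/t_0^2|<\delta\}$, $\delta=\lambda^{-4}$ and $t_0^2=(2j+1)k/k_3$. The right side is nonnegative for every real $\psi$. We may thus extend the integration to a full period, as in the standard smoothing estimates for the harmonic oscillator \cite{Bongioanni2011}:
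\[
\int\Pi\,d\psi\leq2\pi\sup_l\int_Sh_l^2\,dt .
\]
For $\delta\leq1/2$, Eq.~(\ref{eq:env}) and the substitution $\mu=t^2/t_0^2$ give
\[
\int_Sh_l^2\,dt\leq C\int_{1-\delta}^{1+\delta}\frac{d\mu}{\sqrt{\mu\,|\mu-(2l+1)/t_0^2|}}\leq C\sqrt\delta .
\]
For $\delta>1/2$ the final bound follows from normalization. Hence $\int\Pi\,dz/\sigma^2\leq Ck_3/\lambda^2$.

Cut the crystal at the points $|z-z_y|=2^ib_y$, $i=0,1,\ldots$. On a piece of length $L'$, the width $\sigma$ lies between some $\sigma'$ and $2\sigma'$. Since also $\Pi\leq1$, on this piece
\[
\int\frac{\Pi\,dz}{\sigma}\leq\min\Big(\frac{L'}{\sigma'},\frac{2Ck_3\sigma'}{\lambda^2}\Big).
\]
Integration over $\lambda>0$ shows that the piece contributes at most $C\sqrt{k_3L'}$ to Eq.~(\ref{eq:dwell}). Apart from the two end pieces, the lengths belong to a geometric sequence of ratio 2, and each occurs at most three times. Thus $\sum\sqrt{L'}\leq C\sqrt L$, which proves Eq.~(\ref{eq:dwell}).

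\emph{The test field.} Let $\mathcal Q$ be the following set of functions of two angles. It contains the real bilinear forms in $(\cos\theta,\sin\theta)$ and $(\cos\theta',\sin\theta')$ whose four coefficients have unit sum of squares. It also contains all $\sin(\theta-\theta_0)$ and $\sin(\theta'-\theta_0)$. This set is compact, and each $Q\in\mathcal Q$ has $|Q|\leq1$ and is nonzero almost everywhere. The angular mean of $(1-Q^2)^{2D}$ is continuous in $Q$ and decreases to zero as $D\to\infty$. By Dini's theorem there is an integer $D$, depending only on $F_0$, for which this mean is at most $F_0/4$ on all of $\mathcal Q$.

For a $Q$ to be chosen below, define
\begin{gather}
p=1-(1-Q^2)^D=\sum_{|j|,|l|\leq2D}p_{jl}\,e^{-i(j\theta+l\theta')},\\
u_p=\sum_{j,l}p_{jl}\,u_{m+j,n+l}.
\end{gather}
Our choices will keep all mode indices nonnegative, so Parseval's theorem gives
\begin{equation}
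\|u_p-u_{mn}\|\leq\tfrac12\sqrt{F_0}.
\label{eq:close}
\end{equation}
We show that the choice can be made so that
\begin{multline}
|u_p|\leq C_DM^{-1/4}\Big[\frac{1+\sum_jW_j(x/\sigma_x)}{\sigma_x}\\
+\frac{1+\sum_lW_l(y/\sigma_y)}{\sigma_y}\Big],
\label{eq:test}
\end{multline}
where each sum has at most $4D+1$ terms and $C_D$ depends only on $D$.

By Eq.~(\ref{eq:modes}), $\sqrt{\sigma_x\sigma_y}\,|u_p|=|\sum\tilde p_{jl}h_{m+j}h_{n+l}|$, where $\tilde p_{jl}$ are the Fourier coefficients of $p(\theta+\psi_x,\theta'+\psi_y)$. Write $p=Qp_1$. The absolute Fourier coefficients of the polynomial $p_1$ sum to at most $C_D$, whatever the shift of the angles. We expand the shifted $p_1$ term by term. A factor $\sin\theta$ in the shifted $Q$ then produces a difference $h_{i-1}-h_{i+1}$, which is free of the caustic by Eq.~(\ref{eq:diff}). A factor $\cos\theta$ produces a sum, which we bound by Eq.~(\ref{eq:env}). The same holds for $\theta'$. Put $\rho=\sigma_x/\sigma_y$ and note that $(\sigma_x\sigma_y)^{-1/2}\leq\sigma_x^{-1}+\sigma_y^{-1}$. There are three cases.

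(i) Suppose $m,n\geq4D$, so that all shifted indices are at least $m/2$ and $n/2$. By Eq.~(\ref{eq:sigma}), $X=\sigma_x\sin(\theta-\psi_x)$ and $Y=\sigma_y\sin(\theta'-\psi_y)$ are affine in $z$. Their Wronskian $k_3(Y\partial_zX-X\partial_zY)$ is therefore independent of $z$. Let $Q\in\mathcal Q$ be this Wronskian divided by its norm $R$. Differentiation gives
\begin{multline*}
R\,Q(\theta+\psi_x,\theta'+\psi_y)=\rho\sin\theta\cos\theta'\\
-\rho^{-1}\cos\theta\sin\theta'+\gamma\sin\theta\sin\theta',
\end{multline*}
with $\gamma=k_3(\sigma_y\partial_z\sigma_x-\sigma_x\partial_z\sigma_y)$ and $R^2=\rho^2+\rho^{-2}+\gamma^2$. The first term has a caustic only in $y$. Its weight is $(\sigma_x\sigma_y)^{-1/2}\rho/R\leq1/\sigma_y$, because $R\geq\max(\rho,\rho^{-1})\geq\sqrt\rho$. The second term likewise has a caustic only in $x$, with weight at most $1/\sigma_x$. The third has none, and $|\gamma|\leq R$. This gives Eq.~(\ref{eq:test}).

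(ii) Suppose $m<4D\leq n$; the reverse case is symmetric. Here we bound $|h_m|$ by $\pi^{-1/4}$. Equation~(\ref{eq:sigma}) gives
\[
\rho^2=\frac{b_x^2\cos^2\psi_y+[b_y\sin\psi_y+(z_y-z_x)\cos\psi_y]^2}{b_xb_y}.
\]
This quadratic form has determinant 1, so its larger eigenvalue is at least 1. There is thus a fixed $\theta_0$ with $|\sin(\psi_y-\theta_0)|\leq\min(1,\rho)\leq\sqrt\rho$ for all $z$. Take $Q=\sin(\theta'-\theta_0)$. After the shift, its $\cos\theta'$ term has coefficient $\sin(\psi_y-\theta_0)$. The caustic therefore has weight at most $(\sigma_x\sigma_y)^{-1/2}\sqrt\rho=1/\sigma_y$, and Eq.~(\ref{eq:test}) follows.

(iii) If $m,n<4D$, we take $u_p=u_{mn}$ instead. Equation~(\ref{eq:close}) is then trivial, and Eq.~(\ref{eq:test}) follows from $|h_mh_n|\leq\pi^{-1/2}$.

\emph{The bound.} If $F\geq F_0$, Eq.~(\ref{eq:close}) implies $|\langle u_p,v\rangle|\geq\frac12\sqrt{F_0}\,\|v\|$. On the other hand, Eq.~(\ref{eq:v}) and $|g|\leq1$ give
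\[
|\langle u_p,v\rangle|\leq\frac12\iiint\big(|u_1|^2+|u_2|^2\big)|u_p|\,dx\,dy\,dz .
\]
We insert Eq.~(\ref{eq:test}) and apply Eqs.~(\ref{eq:CS}) and (\ref{eq:dwell}) to the seed and to the pump. The right side is at most $C_DM^{-1/4}\sqrt{k_3L}$, which proves Eq.~(\ref{eq:converse}).

\section{Conclusion}

We have shown that simultaneous frequency and mode conversion of squeezed light into TEM$_{mn}$ costs a pump power of order $\sqrt{(m+1)(n+1)}$, and that this law is optimal for a bulk crystal with single-pass output. It replaces the exponential growth of the demonstrated geometry and the exponent $5/6$ of an exact holographic replica. For TEM$_{0n}$ the guaranteed saving over the demonstrated geometry is nearly a factor of 10 at $n=10$ and more than 2000 at $n=20$.

These are theoretical results, and they set no new record for measured squeezing. The constants are not optimized, so simpler designs may need less power at moderate orders, and we claim no gain for $n\leq5$. Each mode needs its own poling pattern and a matched, generally astigmatic cavity. For $n=10$ in a 10~mm crystal, the nodes of the planar pattern are about 6~$\mu$m apart, and they become closer as the order rises. The general TEM$_{mn}$ design needs three-dimensional poling. Any scattering from the pattern would add to $\ell$. The lower bound does not cover waveguides, a resonant sum-frequency field or mode converters placed after the crystal. A planar KTP pattern for an order near ten would be a natural first experimental test.

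\section*{Data availability}
No experimental or simulated data were produced. All calculated values follow from the formulas in the text.

\end{document}
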